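\documentclass[aps,prd,twocolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Constraining the propagation speed of gravitational waves with the shortest time delays of compact binaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The speed of a gravitational wave (GW) can be measured from the time delay between a binary merger and its short gamma-ray burst, but the unknown intrinsic delay limits the sensitivity. Existing forecasts for $N$ events either fit a redshift-independent Gaussian delay, with an error proportional to $N^{-1/2}$, or impose a 10~s window, with a subluminal limit that stalls near $5\times10^{-17}$. In this paper, we construct two confidence intervals from the shortest delays and prove their coverage at finite $N$. The first allows any delay distribution that does not lengthen with distance. The second allows arbitrary redshift evolution, provided that short delays are suppressed by at most a given power law. We prove that this condition is necessary when the time scale of the delay is unknown. For a distribution with a sharp edge at zero delay, both intervals shrink as $1/N$. For exponential delays the second asymptotically attains the smallest possible expected width. With 63 Einstein Telescope events and a mean delay of 1.7~s, its 90\% width is $5\times10^{-19}$, compared with $3.5\times10^{-17}$ for the Gaussian fit to the same data.
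\end{abstract}

\maketitle

\section{Introduction}

Third-generation gravitational wave (GW) detectors such as the Einstein Telescope (ET) \cite{ET} will observe neutron star mergers out to redshifts of order unity, some of them together with a short gamma-ray burst (SGRB). Such events allow a model-independent test of general relativity, which predicts that the GW speed $v_g$ equals the speed of light.

The fractional difference $\delta=(v_g-c)/c$ has been constrained in two ways. The absence of gravitational Cherenkov losses of cosmic rays gives $\delta>-2\times10^{-15}$, or $\delta>-2\times10^{-19}$ if they are extragalactic \cite{Moore}. This limit is one-sided and refers to frequencies far above the detector band. The direct limit comes from the 1.74~s delay between GW170817 and GRB~170817A, and is $-3\times10^{-15}\le\delta\le7\times10^{-16}$ \cite{LVC}. It assumes that the intrinsic delay lies between 0 and 10~s.

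So far two methods have been used to forecast the limit from many events. Nishizawa \cite{Nishizawa}, extending Ref.~\cite{NN}, took the intrinsic delay to be Gaussian and independent of redshift. For $N=63$ events and a scatter $\sigma=10$~s he obtained a 68\% error of $6\times10^{-17}$, proportional to $\sigma N^{-1/2}$. Iampieri et al.\ \cite{Iampieri} also fitted the width of the Gaussian and removed the need for host redshifts. The other method keeps a fixed window or prior on the intrinsic delay \cite{Rao,Colangeli,ETreport}. Rao et al.\ \cite{Rao} found $-5.1\times10^{-17}\le\delta\le1.1\times10^{-18}$ for one year of ET, with a lower limit that hardly changes with observation time. A recent ET study quotes $-4.7\times10^{-17}\le\delta\le9.9\times10^{-18}$ for a median event \cite{ETreport}. The first method is thus biased by source evolution and converges slowly, and the second stops improving on the subluminal side.

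In this paper, we replace the Gaussian and the window by conditions that contain no time scale, and obtain two-sided limits that can shrink as $1/N$. Several ingredients are known. The upper limit is the causality argument of Refs.~\cite{LVC,Rao}. Fast convergence with one-sided errors is familiar in statistics \cite{Smith,Hall}. Our first lower limit inverts a precedence test \cite{Nelson}, and our second uses the ratio of order statistics introduced for the endpoint of a single distribution \cite{Robson,Cooke,Weissman}. What we add is a finite-sample guarantee when every event has its own unknown delay distribution, proofs of optimality and of the necessity of the assumption, and the resulting sensitivity to the GW speed. All results are analytic.

The paper is arranged as follows. Section~\ref{sec2} reviews the arrival time delay, and Sec.~\ref{sec3} derives the confidence intervals. In Sec.~\ref{sec4} we include observational uncertainties and evaluate the expected errors. Section~\ref{sec5} treats optimality, necessity, and scaling, and Sec.~\ref{sec6} gives a summary. We set $c=1$.

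\section{Arrival time delays}
\label{sec2}

Following Ref.~\cite{Nishizawa}, we let $\delta(z)=\delta_0(1+z)^{-n}$, but take $\delta>0$ to mean superluminal propagation. The GW and the photon cover the same comoving distance. To first order in $\delta$, the photon from the $i$-th event therefore arrives after the GW by
\begin{equation}
\Delta t_i=\delta_0\int_0^{z_i}\frac{dz}{(1+z)^nH(z)}+(1+z_i)\tau_i ,
\end{equation}
where $\tau_i$ is the intrinsic delay in the source frame. Dividing by $1+z_i$ gives
\begin{gather}
y_i\equiv\frac{\Delta t_i}{1+z_i}=\delta_0x_i+\tau_i ,\label{model}\\
x_i\equiv\frac1{1+z_i}\int_0^{z_i}\frac{dz}{(1+z)^nH(z)} .
\end{gather}
For $n=0$, $x_i$ is the angular diameter distance.

All probabilities below are conditional on the redshifts and on detection. We assume that the $\tau_i$ are independent, with continuous cumulative distributions $F_i$ that may differ from event to event. The $F_i$ describe detected events, so they include selection effects. We time the main burst, which follows the merger, so that $\tau_i\ge0$.

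Let $\bar x$ and $s_x$ be the mean and standard deviation of the $x_i$. The Gaussian analysis with a free mean delay is the least-squares fit of Eq.~(\ref{model}). Its 90\% interval has the full width
\begin{equation}
W_G=\frac{3.29\,\sigma}{\sqrt N\,s_x}. \label{WG}
\end{equation}
If the mean delay $\mu_i$ depends on redshift, this fit has a bias $\sum_i(x_i-\bar x)\mu_i/(Ns_x^2)$, which does not decrease with $N$.

\section{Confidence intervals}
\label{sec3}

We seek limits with $P(L\le\delta_0\le U)\ge1-\beta$ at fixed $n$. Define
\begin{equation}
r_i\equiv\frac{y_i}{x_i}=\delta_0+\xi_i,\qquad \xi_i\equiv\frac{\tau_i}{x_i}\ge0 ,
\end{equation}
and write $r_{(1)}\le r_{(2)}\le\cdots$ for the ordered values, and likewise for other quantities. Then
\begin{equation}
U=r_{(1)} \label{U}
\end{equation}
is always an upper limit. The lower limit is the difficult one, because subluminal propagation can be hidden by longer intrinsic delays at larger distances. We give two solutions. Their parameters must be fixed without reference to the measured delays.

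\subsection{Arbitrary delay distribution}

Divide the catalog into a near set ${\cal N}$, containing the $m$ smallest $x_i$, and a distant set ${\cal D}$, with $x_{(m)}<x_{(m+1)}$.

\emph{Condition A.} There is a continuous distribution $F_0$ such that $F_i\le F_0\le F_j$ for all $i\in{\cal N}$ and $j\in{\cal D}$.

In words, distant delays are statistically no longer than nearby ones. This includes the identical distributions assumed in Refs.~\cite{Nishizawa,Iampieri}, whatever their shape. It also allows the trend expected from a flux limit, which favors on-axis bursts at large distances. Define
\begin{equation}
L_A=\max_{i\in{\cal N}}\ \min_{j\in{\cal D}}\ \frac{y_j-y_i}{x_j-x_i}. \label{LA}
\end{equation}
This is the slope of the lower convex hull of the points $(x_i,y_i)$ between the two sets.

By Eq.~(\ref{model}), $L_A>\delta_0$ holds exactly when $\min_{\cal N}\tau_i<\min_{\cal D}\tau_j$. Represent each delay as $\tau_i=F_i^{-1}(V_i)$ with independent uniform variables $V_i$, and put $\tau_i^0=F_0^{-1}(V_i)$. Condition A gives $\tau_i\ge\tau_i^0$ on ${\cal N}$ and $\tau_j\le\tau_j^0$ on ${\cal D}$. Hence $L_A>\delta_0$ requires the smallest $\tau^0$ to belong to ${\cal N}$. The $\tau^0$ are independent and identically distributed, so this has probability $m/N$. Therefore
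\begin{equation}
P(L_A\le\delta_0\le U)\ge1-m/N . \label{covA}
\end{equation}
A 90\% interval is obtained with the nearest tenth of the catalog as ${\cal N}$.

\subsection{Arbitrary redshift evolution}

We now drop every relation between the distributions of different events, and restrict only how fast each one vanishes at short delays.

\emph{Condition B.} For given $\alpha>0$ and $0<\kappa\le1$, every $F_i$ satisfies
\begin{equation}
F_i(ut)\ge\kappa u^\alpha F_i(t)\quad(t>0,\ 0<u<1). \label{edge}
\end{equation}

We call this the edge condition. It is invariant under rescaling, so the distributions $G_i(t)=F_i(x_it)$ of the $\xi_i$ also satisfy it.

Fix $2\le k\le N$. Condition on which event has the $k$-th smallest $\xi$, on its value $\xi_{(k)}=t$, and on which $k-1$ events lie below it. Those $k-1$ variables are then independent, with distributions $G_i(\cdot)/G_i(t)$ on $[0,t]$. By Eq.~(\ref{edge}), each lies below $ut$ with probability at least $p=\kappa u^\alpha$. The number lying below $ut$ is thus stochastically at least a binomial variable with $k-1$ trials and success probability $p$. This bound does not depend on the conditioning, so for $1\le j<k$,
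\begin{equation}
P(\xi_{(j)}>u\xi_{(k)})\le\sum_{l=0}^{j-1}\binom{k-1}{l}p^l(1-p)^{k-1-l}. \label{pivot}
\end{equation}

For $j=1$ the right-hand side equals $\beta$ when
\begin{equation}
u=\left[\frac{1-\beta^{1/(k-1)}}{\kappa}\right]^{1/\alpha}. \label{u}
\end{equation}
We require $(1-\kappa)^{k-1}<\beta$, so that $u<1$. The inequality $\xi_{(1)}\le u\xi_{(k)}$ reads $r_{(1)}-\delta_0\le u(r_{(k)}-\delta_0)$. Solving it for $\delta_0$, we obtain our main result:
\begin{gather}
L_B=r_{(1)}-\frac{u}{1-u}\left(r_{(k)}-r_{(1)}\right), \label{LB}\\
P(L_B\le\delta_0\le U)\ge1-\beta . \label{covB}
\end{gather}
No time scale has been assumed. The data supply it through the spacing $r_{(k)}-r_{(1)}$.

\subsection{Distributions satisfying the edge condition}
\label{sec3c}

Suppose that a density $f$ has $f(t)/t^{\alpha-1}$ nonincreasing, a property known as $\alpha$-unimodality \cite{Olshen}. Then $F(ut)=\int_0^tuf(us)\,ds\ge u^\alpha F(t)$, so Eq.~(\ref{edge}) holds with $\kappa=1$. Every nonincreasing density qualifies with $\alpha=1$. Gamma and Weibull distributions of shape $\nu$ qualify with any $\alpha\ge\nu$.

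The condition is linear in $F$, so it survives mixing of populations and multiplication of the delay by any independent positive factor. A nonincreasing function $g\ge0$ is a superposition of step functions, and therefore Eq.~(\ref{edge}) implies
\begin{equation}
\langle g(\tau/u)\rangle\ge\kappa u^\alpha\langle g(\tau)\rangle . \label{g}
\end{equation}
This has two consequences.

First, the condition survives selection with any nonincreasing efficiency $\epsilon(\tau)$. Indeed, with $\Theta$ the step function,
\begin{align}
\langle\epsilon(\tau)\Theta(ut-\tau)\rangle&\ge\langle\epsilon(\tau/u)\Theta(t-\tau/u)\rangle\nonumber\\
&\ge\kappa u^\alpha\langle\epsilon(\tau)\Theta(t-\tau)\rangle .
\end{align}

Second, the sum of two independent delays satisfies the condition with $\alpha=\alpha'+\alpha''$ and $\kappa=\kappa'\kappa''$. This follows by applying Eq.~(\ref{g}) to $\Theta(t-\tau'-\tau'')$ in each variable in turn. The physical delay consists of jet launching, breakout, and travel to the emission radius \cite{Zhang}. The choice $\alpha=3$ accommodates three independent stages with nonincreasing densities and arbitrary time scales.

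A log-normal delay violates Eq.~(\ref{edge}), but only in a small tail. Let $\ln\tau$ have standard deviation $s$ and density $h$, and put $v=\alpha s$. The criterion above is $(\ln h)'\le\alpha$, which fails only more than $v$ standard deviations below the mean. Replace $\ln h$ there by its tangent, which lies above it. The added mass is
\begin{equation}
\eta=\frac{\phi(v)}{v}-\Phi(-v)\le\frac{\phi(v)}{v^3},
\end{equation}
where $\phi$ and $\Phi$ are the standard normal density and distribution. After normalization, the new distribution satisfies Eq.~(\ref{edge}) with $\kappa=1$ and is within $\eta$ of the old one in total variation. The coverage is therefore at least $1-\beta-N\eta$. For a scatter of half a decade ($s=1.15$) and $\alpha=3$, we have $\eta<2.6\times10^{-5}$.

\section{Implementation}
\label{sec4}

\subsection{Procedures}
\label{sec4a}

Real delays have a nonzero minimum, about 10~ms in most engine models and about 0.1~s if the jet must wait for the remnant to collapse \cite{Zhang}. Redshifts can be uncertain, and some associations can be false. The interval of Eq.~(\ref{LB}) accommodates these effects in three steps.

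\begin{enumerate}
\item Bracketing each event.

Write $\tau_i=a_i+w_i$. The $w_i$ are independent and satisfy Condition B. The $a_i\in[a_-,a_+]$ are arbitrary and contain the minimum delay and the timing error. Now let $\xi_i=w_i/x_i$. Define $r_i^-$ and $r_i^+$ as the extreme values of $[\Delta t_i/(1+z)-a]/x(z)$ over the allowed $a$ and $z$. Then $r_i^-\le\delta_0+\xi_i\le r_i^+$. The probability that any bracket fails is added to $\beta$.

\item Allowing for false associations.

Suppose that the catalog contains up to $q$ additional entries with arbitrary values. Choose $k$ with $q+1<k\le N-q$, and choose $u$ so that the right-hand side of Eq.~(\ref{pivot}) equals $\beta$ for $j=q+1$.

\item Computing the limits.

Take
\begin{equation}
U=r^+_{(q+1)},\qquad L_B=\frac{r^-_{(q+1)}-u\,r^+_{(k+q)}}{1-u}. \label{robust}
\end{equation}
\end{enumerate}

To verify the coverage, let $\xi_{(j)}$ refer to the true associations only. At least one of the $q+1$ smallest $r^+$ is a true association, so $U\ge\delta_0$. In the same way, $r^+_{(k+q)}\ge\delta_0+\xi_{(k)}$. Extra entries can only lower an order statistic, so $r^-_{(q+1)}\le\delta_0+\xi_{(q+1)}$. Hence $L_B\le\delta_0$ whenever $\xi_{(q+1)}\le u\xi_{(k)}$, which has probability at least $1-\beta$.

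For $q=0$ and known redshifts, put $d=(a_+-a_-)/x_{(1)}$. Then $r^+_{(1)}-r^-_{(1)}\le d$ and $r^+_{(k)}-r^+_{(1)}\le\xi_{(k)}-\xi_{(1)}+d$, so that
\begin{equation}
U-L_B\le\frac{u}{1-u}\left(\xi_{(k)}-\xi_{(1)}\right)+\frac{1+u}{1-u}\,d . \label{floor}
\end{equation}
The last term is the whole cost of the minimum delay and the timing error.

\subsection{Expected errors}
\label{sec4b}

To obtain closed forms we take Weibull delays, $F_i(t)=1-\exp[-(t/\theta_i)^\nu]$, for which $\nu=1$ is the exponential distribution. We first set $q=d=0$. Define
\begin{equation}
\lambda_i=\frac{x_i}{\theta_i},\quad \Lambda=\Big(\sum_i\lambda_i^\nu\Big)^{1/\nu},\quad \rho=\max_i\frac{\lambda_i^\nu}{\Lambda^\nu}.
\end{equation}

The variables $\xi_i^\nu$ are exponential with rates $\lambda_i^\nu$. Their minimum has rate $\Lambda^\nu$. After the $j$ smallest have occurred, the next spacing is exponential with a rate of at least $\Lambda^\nu(1-j\rho)$. For $(k-1)\rho<1$, it follows that $\Lambda^\nu[1-(k-1)\rho]\,\xi_{(k)}^\nu$ is bounded by a sum of $k$ independent unit exponentials. Taking the moment of order $1/\nu$, we find for the width $W_B=U-L_B$
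\begin{align}
\langle W_B\rangle\le\frac{u}{(1-u)\Lambda}\bigg\{&\frac{\Gamma(k+1/\nu)}{\Gamma(k)\,[1-(k-1)\rho]^{1/\nu}}\nonumber\\
&-\Gamma(1+1/\nu)\bigg\}. \label{WB}
\end{align}
The assumed index $\alpha$ enters only through $u$.

For the first interval, Eq.~(\ref{LA}) and $\tau_j\ge0$ give
\begin{equation}
\delta_0-L_A\le\min_{i\in{\cal N}}\frac{\tau_i}{x_{(m+1)}-x_i}. \label{errA}
\end{equation}
For exponential delays of mean $\sigma$, both this minimum and $U-\delta_0$ are exponential variables. The width $W_A$ therefore obeys
\begin{equation}
\langle W_A\rangle\le\frac{\sigma}{N}\left(\frac1{\bar x}+\frac1D\right),\quad D\equiv\frac1N\sum_{i\in{\cal N}}(x_{(m+1)}-x_i). \label{WA}
\end{equation}

We evaluate these bounds for $n=0$ and the source population of Ref.~\cite{Nishizawa}. Its merger rate per comoving volume is proportional to $1+2z$ for $z\le1$ and to $3(5-z)/4$ for $1<z\le2$. We use a flat universe with $\Omega_m=0.3$ and $H_0^{-1}=4.54\times10^{17}$~s, and replace catalog averages by population averages. At $z=0.25,0.5,\dots,2$, the values of $H_0x$ are 0.188, 0.294, 0.353, 0.386, 0.402, 0.408, 0.407, and 0.403. The relative values of $dN/dz$ are 0.059, 0.198, 0.360, 0.507, 0.503, 0.470, 0.422, and 0.370. Simpson's rule gives
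\begin{equation}
\bar x\simeq1.7\times10^{17}\,{\rm s},\qquad s_x\simeq2.0\times10^{16}\,{\rm s}.
\end{equation}
As a check, $\sigma/(\sqrt Ns_x)=6.3\times10^{-17}$ for $N=63$ and $\sigma=10$~s, in agreement with Ref.~\cite{Nishizawa}. The nearest tenth of the sources lies at $z<0.63$, and the same quadrature with a step of $0.125$ gives $D\simeq2.5\times10^{15}$~s.

We compare the methods at equal standard deviation $\sigma=1.7$~s, one of the values used in Ref.~\cite{Iampieri}. This corresponds to $\theta/\sigma=1$, 2.158, and 3.081 for $\nu=1$, 2, and 3. In Eq.~(\ref{WB}) we use $\Lambda\ge N^{1/\nu}\bar x/\theta$ and $\rho\le1.1^\nu/N$. The results are listed in Table~\ref{tab1}.

\begin{table}[t]
\begin{tabular}{|l|c|c|c|}
\hline
Method & True shape & $N=63$ & $N=1000$\\
\hline
Gaussian fit \cite{Nishizawa} & any & 35 & 8.8\\
\hline
Condition A & $\nu=1$ & 11 & 0.69\\
\hline
Condition B, $\alpha=1$ & $\nu=1$ & 0.50 & 0.025\\
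Condition B, $\alpha=3$ & $\nu=1$ & 2.7 & 0.22\\
Condition B, $\alpha=2$ & $\nu=2$ & 6.3 & 1.2\\
Condition B, $\alpha=3$ & $\nu=2$ & 11 & 2.4\\
Condition B, $\alpha=3$ & $\nu=3$ & 17 & 5.1\\
\hline
\end{tabular}
\caption{Full widths of 90\% intervals on $\delta_0$ in units of $10^{-18}$, for $n=0$ and $\sigma=1.7$~s. The first row is Eq.~(\ref{WG}). The others are the upper bounds (\ref{WA}) and (\ref{WB}) on the expected width, with $\kappa=1$, $d=0$, and $k=10$ ($N=63$) or $k=30$ ($N=1000$). All entries are proportional to $\sigma$.}
\label{tab1}
\end{table}

For exponential delays and $N=63$, the second interval is 70 times narrower than the Gaussian one. The gain is 13 with the cautious choice $\alpha=3$, and it is still 2 for a soft edge with $\nu=3$. The first interval gains a factor of 3 at $N=63$ and 13 at $N=1000$, although its coverage needs no assumption on the shape.

The minimum delay changes this little at $N=63$. A cut $z\ge0.5$ removes 5\% of the events and gives $x_{(1)}\ge1.3\times10^{17}$~s. For $a_+-a_-=20$~ms, the last term of Eq.~(\ref{floor}) is then about $2\times10^{-19}$ for $\alpha=1$ and at most about $6\times10^{-19}$ for $\alpha=3$. The best $N=63$ entry thus stays below $10^{-18}$, while the two smallest $N=1000$ entries are limited by this term.

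For a comparison with the fixed window, consider delays uniform between 0 and 3.4~s, for which the window is valid. Its lower limit is $\max_i(y_i-10\,{\rm s})/x_i$. Since $x_i\le1.85\times10^{17}$~s, the width exceeds $3.5\times10^{-17}$ for every $N$. The hazard rate of this distribution is at least $1/\theta$ with $\theta=3.4$~s. The $j$-th spacing of the $\xi_i$ then has a mean of at most $1/[\Lambda(1-j\rho)]$, so Eq.~(\ref{WB}) remains valid with $\nu=1$. For $\alpha=1$ and $N=63$ it gives $1.0\times10^{-18}$.

\section{Discussions}
\label{sec5}

\subsection{Optimal statistic}

Let $C$ be any confidence set with coverage $1-\beta$ under Condition B, with $\kappa=1$ and $\alpha\ge1$. Let the true delays be Weibull with $\nu=\alpha$. The expected length of $C$ is \cite{Pratt}
\begin{equation}
\langle|C|\rangle=\int dt\,P(\delta_0+t\in C).
\end{equation}

For $t>0$, condition on $\xi_{(1)}>t$, which has probability $e^{-(\Lambda t)^\alpha}$. The variables $\xi_i-t$ remain independent, with densities proportional to $(s+t)^{\alpha-1}e^{-\lambda_i^\alpha(s+t)^\alpha}$ for $s>0$. Divided by $s^{\alpha-1}$, these are nonincreasing. The conditioned data therefore form an admissible model with speed $\delta_0+t$, and $C$ must contain this value with conditional probability at least $1-\beta$. Integrating over $t>0$ gives
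\begin{equation}
\langle|C|\rangle\ge(1-\beta)\,\frac{\Gamma(1+1/\alpha)}{\Lambda}. \label{low}
\end{equation}

For $\alpha=1$ we can also use the values below $\delta_0$. The true model is the exponential model with speed $\delta_0-t$, conditioned on $r_{(1)}>\delta_0$. That event has probability $e^{-\Lambda t}$. Hence $P(\delta_0-t\notin C)\le\beta e^{\Lambda t}$. Writing $\ell=\ln(1/\beta)$, the range $0<t<\ell/\Lambda$ contributes at least $(\ell-1+\beta)/\Lambda$. Adding Eq.~(\ref{low}), we obtain
\begin{equation}
\langle|C|\rangle\ge\frac{\ell}{\Lambda}\qquad(\alpha=1). \label{low1}
\end{equation}
Only exponential distributions with the true scales entered this derivation. Equation~(\ref{low1}) therefore binds even an observer who knows every $F_i$ exactly.

Now let $k\to\infty$ with $k\rho\to0$. Then $u\simeq(\ell/k)^{1/\alpha}$ and $\Gamma(k+1/\alpha)/\Gamma(k)\simeq k^{1/\alpha}$, so Eq.~(\ref{WB}) becomes
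\begin{equation}
\langle W_B\rangle\le[1+o(1)]\,\frac{\ell^{1/\alpha}}{\Lambda}.
\end{equation}
For $\alpha=1$ this equals the bound (\ref{low1}). Asymptotically, nothing is lost by not knowing the delay scale or its evolution. The excess over the bound is at most 38\% for the $N=63$ entry of Table~\ref{tab1} and 8\% for $N=1000$. For general $\alpha\ge1$ and $\beta=0.1$, the ratio $\ell^{1/\alpha}/[(1-\beta)\Gamma(1+1/\alpha)]$ is largest at $\alpha=1$, where it is 2.6. Our interval is thus asymptotically within a factor of 2.6 of the best possible one for every such $\alpha$.

\subsection{Necessity of the edge condition}

One may ask whether a weaker assumption could handle arbitrary evolution. Let ${\cal C}$ be a nonempty class of continuous distributions on $(0,\infty)$, from which each $F_i$ may be chosen freely. We assume that ${\cal C}$ is closed under two operations:
\begin{itemize}
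\item[(i)] multiplying the delay by an independent positive random factor, which expresses ignorance of its time scale;
\item[(ii)] conditioning on $\tau\le t$, as a search that loses long delays does.
\end{itemize}
The class defined by Eq.~(\ref{edge}) has both properties, by Sec.~\ref{sec3c}. Define
\begin{equation}
K(u)=\inf_{F\in{\cal C}}\ \inf_{t:\,F(t)>0}\frac{F(ut)}{F(t)} .
\end{equation}

Suppose first that $\kappa\equiv K(u_0)>0$ for some $u_0<1$. Iteration gives $F(u_0^jt)\ge\kappa^jF(t)$, and $F(0)=0$ forces $\kappa<1$. Put $\alpha=\ln\kappa/\ln u_0$. For $u_0^{j+1}\le u<u_0^j$ we have
\begin{equation}
F(ut)\ge\kappa^{j+1}F(t)\ge\kappa u^\alpha F(t).
\end{equation}
The whole class then satisfies Condition B, and Eq.~(\ref{LB}) gives a finite lower limit as soon as $(1-\kappa)^{N-1}<\beta$.

Suppose instead that $K(u)=0$ for every $u<1$. For each integer $l\ge2$, choose $F$ and $t$ with $F((1-1/l)t)<F(t)/l$. Conditioning on $\tau\le t$ and dividing by $t$ gives a variable $Z_l$ whose distribution is in ${\cal C}$, with $Z_l\to1$ in probability. Let $S$ be independent of $Z_l$, with any density on $(0,\infty)$. The distribution of $SZ_l$ is in ${\cal C}$, and it converges to that of $S$ in total variation because dilation is continuous in $L^1$. A lower limit $L$ with coverage $1-\beta$ over ${\cal C}$ therefore has this coverage for all delay densities.

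However, for any $T>0$ the parameters $(\delta_0,\tau_i)$ and $(\delta_0-T,\tau_i+Tx_i)$ produce identical data. Whenever the delays have densities, it follows that $P(L\le\delta_0-T)\ge1-\beta$ for all $T$, and hence
\begin{equation}
P(L=-\infty)\ge1-\beta
\end{equation}
for every $N$. Among classes obeying (i) and (ii), the edge condition is thus necessary and sufficient for a finite subluminal limit.

\subsection{Scaling and range of validity}

The scaling does not rely on the Weibull form. The number of $\xi_i$ below $t$ has mean $M=\sum_iF_i(x_it)$ and variance at most $M$. By Chebyshev's inequality, $P(\xi_{(k)}>t)\le M/(M-k+1)^2$ for $M\ge k$. Similarly, Eq.~(\ref{errA}) gives
\begin{equation}
P(\delta_0-L_A>t)\le\exp\Big[-\sum_{i\in{\cal N}}F_i\big((x_{(m+1)}-x_i)t\big)\Big].
\end{equation}
Suppose that $F_i(\tau)\ge(\tau/\theta)^\nu$ at small $\tau$, with a fixed distribution of distances and fixed $k$ and $m/N$. Then both widths are of order $N^{-1/\nu}$ in probability, which is faster than the Gaussian fit for $\nu<2$. An unnecessarily large $\alpha$ costs only a constant factor. The second interval gains a further factor because it is controlled by $\bar x$ rather than by $s_x$, which is about nine times smaller here.

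For a redshift-dependent speed only the $x_i$ change. If $n$ is unknown, the set of $(\delta_0,n)$ with $L(n)\le\delta_0\le U(n)$ is a joint confidence region, because the interval at the true $n$ has the stated coverage.

The gains depend on the astrophysics. Condition A fails if distant delays are longer than nearby ones. Condition B fails if the delays cluster narrowly around a value well above $a_+$. In both cases, the search must open early enough to contain the shortest delays. If the delays are exactly Gaussian with an unknown constant mean, the fit of Ref.~\cite{Nishizawa} is already efficient, and we claim no improvement. Our limits also need several events, so they do not tighten the measured bound from GW170817.

\section{Conclusion}
\label{sec6}

We have derived two-sided limits on the GW speed from the shortest delays in a catalog of GW--SGRB events, with coverage guaranteed at finite $N$. The limit of Eq.~(\ref{LA}) holds for any delay distribution that does not lengthen with distance. The limit of Eq.~(\ref{LB}) holds under arbitrary redshift evolution, given an edge condition that we have shown to be necessary when the delay scale is unknown. For a sharp edge at zero delay, both intervals shrink as $1/N$, whereas the Gaussian fit improves as $N^{-1/2}$ and the fixed window stalls. For exponential delays the second interval asymptotically reaches the smallest possible expected width.

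For 63 ET events with $\sigma=1.7$~s, the expected 90\% width of the second interval is at most $5\times10^{-19}$ for exponential delays and $1.7\times10^{-17}$ for the softest edge considered. The Gaussian fit gives $3.5\times10^{-17}$, and published fixed-window forecasts give $5$--$6\times10^{-17}$. With larger catalogs and a sharp edge, the precision is set by the uncertainty in the minimum jet-launching time, and is a few times $10^{-19}$ if that time is known to 20~ms.

\begin{thebibliography}{99}
\bibitem{ET} M. Punturo et al., Class. Quantum Grav. {\bf 27}, 194002 (2010).
\bibitem{Moore} G. D. Moore and A. E. Nelson, JHEP {\bf 09}, 023 (2001).
\bibitem{LVC} B. P. Abbott et al., Astrophys. J. Lett. {\bf 848}, L13 (2017).
\bibitem{Nishizawa} A. Nishizawa, Phys. Rev. D {\bf 93}, 124036 (2016), arXiv:1601.01072.
\bibitem{NN} A. Nishizawa and T. Nakamura, Phys. Rev. D {\bf 90}, 044048 (2014).
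\bibitem{Iampieri} L. Iampieri, S. Mastrogiovanni, and F. Pannarale, arXiv:2408.00362.
\bibitem{Rao} J.-H. Rao, S.-X. Yi, L. Tao, and Q.-W. Tang, arXiv:2405.13314.
\bibitem{Colangeli} E. Colangeli, K. Leyde, and T. Baker, arXiv:2501.05560.
\bibitem{ETreport} A. Buonanno et al., arXiv:2611.30570.
\bibitem{Smith} R. L. Smith, Biometrika {\bf 81}, 173 (1994).
\bibitem{Hall} P. Hall and I. Van Keilegom, Bernoulli {\bf 15}, 614 (2009).
\bibitem{Nelson} L. S. Nelson, Technometrics {\bf 5}, 491 (1963).
\bibitem{Robson} D. S. Robson and J. H. Whitlock, Biometrika {\bf 51}, 33 (1964).
\bibitem{Cooke} P. Cooke, Biometrika {\bf 66}, 367 (1979).
\bibitem{Weissman} I. Weissman, Commun. Stat. Theory Methods {\bf 10}, 549 (1981).
\bibitem{Olshen} R. A. Olshen and L. J. Savage, J. Appl. Probab. {\bf 7}, 21 (1970).
\bibitem{Zhang} B. Zhang, Front. Phys. {\bf 14}, 64402 (2019), arXiv:1905.00781.
\bibitem{Pratt} J. W. Pratt, J. Am. Stat. Assoc. {\bf 56}, 549 (1961).
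\end{thebibliography}

\end{document}
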